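\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\hole}{\square}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\rhs}{\mathsf{rhs}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sh}{\mathsf{h}}

\title{Learning Top-Down Tree Transducers \\ with Regular Look-Ahead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that the translations of deterministic top-down tree transducers with regular look-ahead can be learned in polynomial time from translation and equivalence queries, using weighted tree automata over the free skew field as hypotheses. Under standard cryptographic assumptions, efficient learning becomes impossible once rules may be missing or may carry an accumulating parameter.
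\end{abstract}

\section{Introduction}

Angluin's algorithm~\cite{angluin} infers a finite automaton from a teacher who answers membership and equivalence queries. It has been carried over to several kinds of machine with output, among them subsequential transducers~\cite{vilar} and field-weighted automata on words~\cite{bv,beimel} and on trees~\cite{ho,mw}. Each of these extensions relies on a minimal machine that can be read off from the behaviour of the target.

Deterministic top-down tree transducers with regular look-ahead~\cite{engelfriet} are a standard model of syntax-directed translation and XML transformation. They describe structurally recursive programs that copy, delete and reorder subtrees, and that may test regular properties of a subtree before choosing a rule. Lemay, Maneth and Niehren~\cite{lmn} showed how to learn top-down transducers \emph{without} look-ahead from examples. Boiret, Lemay and Niehren extended this to transducers with a given regular domain~\cite{bln16}. They also handled look-ahead in the case of \emph{words}~\cite{bln12}, with bounds polynomial in the size of a normal form. As far as we know, polynomial learnability has remained open for look-ahead on trees, both from queries and from examples. The learner sees neither the look-ahead states nor which input node produced which output node, and a translation need not have a unique smallest transducer.

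In this paper we show that these translations are learnable in polynomial time. The bounds refer to the \emph{smallest} transducer for the target, even if its look-ahead automaton is only unambiguous, and all trees may be compressed by sharing. Our contributions are the following.
\begin{enumerate}
\item We give a learning algorithm for functions from trees to an arbitrary division ring, and prove that it terminates whenever the Hankel rank is finite (Section~\ref{sec:algo}).
\item We show that two small extensions of the transducer model are cryptographically hard to learn (Section~\ref{sec:issues}).
\item We prove that a transducer with $n$ states and $m$ look-ahead states has Hankel rank at most $m(n+1)$ over the free skew field. This gives a deterministic polynomial-time learner with at most $m(n+1)+1$ equivalence queries. We also obtain PAC learning with queries, and identification from polynomially many examples (Section~\ref{sec:transducers}).
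\end{enumerate}
Our hypotheses are automata over the free skew field, not transducers. The final hypothesis computes output trees in polynomial time, and a teacher who holds a transducer can decide equivalence queries in polynomial time. An actual transducer can be recovered without further queries, but we know how to do this only by exhaustive search.

\section{Overview of the Approach}\label{sec:overview}

We first describe the method on an example. The target is a partial function $M$ from input trees to output trees, and the teacher answers two kinds of query:
\begin{itemize}
\item a \emph{translation query} is an input tree $t$, and the answer is $M(t)$ or ``undefined'';
\item an \emph{equivalence query} is a hypothesis, and the answer is either \textbf{yes} or an input tree on which the hypothesis is wrong.
\end{itemize}

We write an output tree as the sum of its root-to-leaf paths. This is a polynomial in noncommuting variables. For instance, $\sg(\sh(\sbb),\sd)$ becomes $\sg_1\sh_1\sbb+\sg_2\sd$, where the subscripts record directions. Let $F(t)$ be the polynomial of $M(t)$.

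The purpose of this encoding is to make copying linear. If a transducer places the translation of a subtree at several positions, then the polynomial of that translation is multiplied on the left by the sum of these positions. As a result the \emph{Hankel matrix}, whose entry for a context $c$ and a tree $t$ is $F(c[t])$, has finite rank, provided that we allow division by polynomials.

\subsection{Example: Copying Controlled by Look-Ahead}

Let the input trees be $\sa^j(\sbb)$ and $\sa^j(\sd)$ for $j\ge0$. The target sends $\sa^j(\sbb)$ to the full binary tree of height $j$ with inner nodes $\sg$ and leaves $\sbb$, and it sends $\sa^j(\sd)$ to $\sh^j(\sd)$. The first output symbol depends on the last input symbol, so look-ahead is needed. With $X=\sg_1+\sg_2$ and $Y=\sh_1$ we have
\[
F(\sa^j(\sbb))=X^j\sbb,\qquad F(\sa^j(\sd))=Y^j\sd .
\]
No column of the Hankel matrix is a right linear combination of other columns with polynomial coefficients. A learner that worked with polynomials alone would therefore add columns forever. With fractions, the column of $\sa^j(\sbb)$ is the column of $\sbb$ times $\sbb^{-1}X^j\sbb$.

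Suppose that the first counterexample is $\sbb$. The learner builds the table on the left, where $\hole$ is the empty context.
\[
\begin{array}{c|c} & \sbb\\ \hline \hole & \sbb\end{array}
\qquad\qquad\qquad
\begin{array}{c|cc} & \sbb & \sd\\ \hline \hole & \sbb & \sd\\ \sa(\hole) & X\sbb & Y\sd\end{array}
\]
This table yields a one-dimensional hypothesis. The leaves $\sbb$ and $\sd$ get the values $1$ and $\sbb^{-1}\sd$, the symbol $\sa$ multiplies on the left by $\sbb^{-1}X\sbb$, and the output is $\sbb$ times the final value. The hypothesis is right on all trees $\sa^j(\sbb)$, but on $\sa(\sd)$ it returns $X\sd$ where $Y\sd$ is required.

Splitting this counterexample into $\sa(\hole)$ and $\sd$ gives the invertible table on the right. In the next hypothesis the leaves get the two unit vectors, $\sa$ acts by $\mathrm{diag}(\sbb^{-1}X\sbb,\ \sd^{-1}Y\sd)$, and the output is taken with the row $(\sbb,\sd)$. This hypothesis is correct. The learner never had to guess the look-ahead automaton.

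\subsection{Branching Inputs}

Two further difficulties arise in general. First, at a node with several children an automaton multiplies weights from different subtrees, and these need not commute. Our automata compute such a product in several orders and abort if the results differ. This small change preserves the usual correspondence between dimension and rank.

Second, we have to compute with noncommutative fractions and turn them back into trees. For this we use the algorithm for noncommutative rank of Ivanyos, Qiao and Subrahmanyam~\cite{iqs}.

Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:algo} presents the general algorithm and proves termination in Theorem~\ref{thm:general}. After the negative results of Section~\ref{sec:issues}, Section~\ref{sec:transducers} applies the algorithm to transducers, with Theorem~\ref{thm:main} as the main result. Section~\ref{sec:discussion} discusses related work and open questions.

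\section{Preliminaries}\label{sec:prelims}

We fix finite ranked alphabets $\Sigma$ for input and $\Delta$ for output. The largest arity $k\ge1$ in $\Sigma$ is treated as a constant, and $|\Delta|$ counts symbols together with their arities. We write $T_\Sigma$ for the set of trees over $\Sigma$, and $[r]=\{1,\dots,r\}$.

A \emph{context} $c$ is a tree with exactly one occurrence of an extra leaf $\hole$, and $c[t]$ is the result of replacing $\hole$ by $t$. A context is \emph{elementary} if $\hole$ is a child of the root. Unless stated otherwise, trees and contexts are stored as directed acyclic graphs (DAGs) in which equal subtrees are shared. The \emph{size} $\|t\|$ is the number of distinct subtrees of $t$, so $\|c[t]\|\le\|c\|+\|t\|$.

A \emph{tree automaton} has a finite set $P$ of states, a set of final states, and a set of transitions $\theta=(f,p_1,\dots,p_a,p)$, where $f\in\Sigma$ has arity $a$. If $\rho_l$ is a run on $t_l$ to $p_l$ for each $l$, then $\theta(\rho_1,\dots,\rho_a)$ is a run on $f(t_1,\dots,t_a)$ to $p$. A run to a final state is \emph{accepting}. The automaton is \emph{unambiguous} if no tree has two accepting runs. Deterministic bottom-up automata are a special case.

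We assume that every state occurs in some accepting run. In an unambiguous automaton, a tree then has at most one run to each state. Likewise, a context has at most one run from a given state at the hole to a given state at the root.

\begin{definition}[Transducer]\label{def:transducer}
A \emph{transducer} $M$ consists of an unambiguous tree automaton, called its \emph{look-ahead}, a finite set $Q$ of states with an initial state $q_0$, and a tree $\rhs(q,\theta)$ for every $q\in Q$ and every transition $\theta$. This tree is over $\Delta$ and may have additional leaves $q'(x_l)$, where $q'\in Q$ and $l$ is at most the arity of $\theta$.

For a run $\rho=\theta(\rho_1,\dots,\rho_a)$, the tree $q(\rho)$ is obtained from $\rhs(q,\theta)$ by replacing each leaf $q'(x_l)$ with $q'(\rho_l)$. If $t$ has an accepting run $\rho$, then $M(t)=q_0(\rho)$. Otherwise $M(t)=\bot$. The size $|M|$ is the total size of the trees $\rhs(q,\theta)$.
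\end{definition}

Thus the domain of $M$ is the language of its look-ahead. With deterministic look-ahead, we recover the transducers of~\cite{engelfriet} that are total on that language. Unambiguous look-ahead, as in~\cite{ms}, can be exponentially more succinct.

Every subtree of $M(t)$ is determined by a subtree of $t$ and a node of some $\rhs(q,\theta)$. Hence
\begin{equation}\label{eq:size}
\|M(t)\|\le|M|\cdot\|t\|,
\end{equation}
and $M(t)$ can be computed in polynomial time. The same holds for each $q(\rho)$.

\begin{definition}[Path polynomial]
Let $\Gamma$ consist of the nullary symbols of $\Delta$ and of letters $g_1,\dots,g_a$ for each $g\in\Delta$ of arity $a\ge1$. Let $R=\Q\langle\Gamma\rangle$ be the ring of polynomials in these noncommuting letters. We define
\[
\pi(\bot)=0,\qquad \pi(g)=g\ \text{ for nullary }g,\qquad
\pi(g(u_1,\dots,u_a))=\sum_{l=1}^a g_l\,\pi(u_l),
\]
and we put $F_M(t)=\pi(M(t))$.
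\end{definition}

The map $\pi$ is injective, so $F_M$ determines the translation.

The \emph{rank} of a possibly infinite matrix over a division ring is the supremum of the sizes of its invertible square submatrices. A product of two matrices with inner dimension $r$ has rank at most $r$. Vectors are columns, and scalars act on them from the right.

The ring $R$ embeds in a division ring $\F$, the \emph{free skew field}, with the following property~\cite[Section~7.5]{cohn}.

\begin{theorem}[Cohn]\label{thm:cohn}
The rank over $\F$ of a finite matrix over $R$ is the least inner dimension of a factorisation of that matrix into two matrices over $R$.
\end{theorem}

\section{General Algorithm for Tree Series}\label{sec:algo}

In this section $\D$ is any division ring and the target is a \emph{series} $F\colon T_\Sigma\to\D$. A \emph{value query} returns $F(t)$. We count queries here and leave the cost of arithmetic to Section~\ref{sec:transducers}.

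\begin{definition}[Hankel matrix]
The \emph{Hankel matrix} of $F$ has a row for each context $c$, a column for each tree $t$, and entries $F(c[t])$. Its rank is written $\rank(F)$.
\end{definition}

\begin{definition}[Automaton]\label{def:automaton}
An \emph{automaton} $\aut$ of dimension $r$ over $\D$ consists of a row $\lambda\in\D^{1\times r}$ and a vector $\mu_f(i)\in\D^r$ for every $f\in\Sigma$ of arity $a$ and every $i\in[r]^a$. For $v_1,\dots,v_a\in\D^r$ and $j\in[a]$, put
\[
f^{(j)}(v_1,\dots,v_a)=\sum_{i\in[r]^a}\mu_f(i)\,\Bigl(\prod_{l\ne j}v_l(i_l)\Bigr)\,v_j(i_j),
\]
where the product is taken in decreasing order of $l$.

For nullary $f$, let $\val(f)=\mu_f()$. If all $\val(t_l)$ are defined and the vectors $f^{(j)}(\val(t_1),\dots,\val(t_a))$ are equal for all $j\in[a]$, then $\val(f(t_1,\dots,t_a))$ is their common value. Otherwise it is undefined.

The automaton is \emph{correct on $t$} if $\val(t)$ is defined and $\lambda\,\val(t)=F(t)$. It \emph{computes} $F$ if it is correct on every tree.
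\end{definition}

The comparison of the different orders is what makes the next lemma true.

\begin{lemma}\label{lem:lower}
If an automaton of dimension $r$ is correct on $c[t]$ for all $c\in E$ and $t\in S$, then the submatrix of the Hankel matrix indexed by $E$ and $S$ has rank at most $r$.
\end{lemma}
\begin{proof}
With its other arguments fixed, $f^{(j)}$ acts on its $j$th argument by left multiplication with a matrix. Follow the path from the hole of $c$ to its root. At each node use $f^{(j)}$, where $j$ is the child on the path. This gives a matrix $B_c$, depending only on $c$, with $\val(c[t])=B_c\,\val(t)$ for all $t\in S$. Hence $F(c[t])=(\lambda B_c)\,\val(t)$ is a factorisation with inner dimension $r$.
\qed
\end{proof}

The learner maintains an invertible part of the Hankel matrix.

\begin{definition}[Observation table]
A \emph{table} of size $r\ge0$ is a pair of lists $S=(s_1,\dots,s_r)$ of trees and $E=(c_1,\dots,c_r)$ of contexts such that the matrix $H=(F(c_i[s_j]))_{i,j}$ is invertible. For a tree $t$, put
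\[
\obs(t)=(F(c_i[t]))_{i\in[r]},\qquad e(t)=H^{-1}\obs(t).
\]
A pair $(c,t)$ is a \emph{defect} if
\[
F(c[t])\ne\sum_{i=1}^rF(c[s_i])\,e(t)_i .
\]
\end{definition}

\begin{lemma}\label{lem:defect}
A pair $(c,t)$ is a defect if and only if appending $t$ to $S$ and $c$ to $E$ gives a table. A table of size $r$ has no defect if and only if $r=\rank(F)$.
\end{lemma}
\begin{proof}
The difference of the two sides in the definition of a defect is the Schur complement of $H$ in the extended matrix. This proves the first claim, and shows that a defect implies $r<\rank(F)$. If there is no defect, then the equalities $F(c[t])=\sum_iF(c[s_i])e(t)_i$ factor the Hankel matrix with inner dimension $r$.
\qed
\end{proof}

\begin{definition}[Hypothesis]\label{def:hypothesis}
The \emph{hypothesis} of a table is the automaton with
\[
\lambda=(F(s_1),\dots,F(s_r)),\qquad \mu_f(i)=e(f(s_{i_1},\dots,s_{i_a})).
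\]
\end{definition}

The hypothesis is determined by the values of $F$ on the trees $s$, $c[s]$ and $c[f(s_{i_1},\dots,s_{i_a})]$, for $s\in S$ and $c\in E$. We call these $O(|\Sigma|r^{k+1})$ trees its \emph{defining examples}.

To process a counterexample, it suffices to inspect a short list of pairs.

\begin{definition}[Local pairs]
The \emph{local pairs} of a tree $t$ are $(\hole,t)$ and the pairs
\[
\bigl(c[f(u_1,\dots,u_{l-1},\hole,u_{l+1},\dots,u_a)],\ t_l\bigr),
\]
where $c\in E$, $f(t_1,\dots,t_a)$ is a subtree of $t$, $l\in[a]$, and $u_h\in S\cup\{t_h\}$ for $h\ne l$.
\end{definition}

There are at most $1+\|t\|\,k\,r(r+1)^{k-1}$ local pairs.

\begin{lemma}\label{lem:local}
If no local pair of $t$ is a defect, then the hypothesis satisfies $\val(t')=e(t')$ for every subtree $t'$ of $t$, and it is correct on $t$.
\end{lemma}
\begin{proof}
We use induction on $t'=f(t_1,\dots,t_a)$. For $a=0$ the claim is the definition of $\mu_f$. Otherwise fix $j\in[a]$ and $c\in E$. The local pair with its hole at position $j$ and all $u_h=t_h$ is not a defect, so
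\[
F(c[t'])=\sum_{i_j}F(c[f(t_1,\dots,s_{i_j},\dots,t_a)])\,e(t_j)_{i_j}.
\]
Now replace the remaining children $t_l$ in the same way, in increasing order of $l$. Each step uses a local pair and inserts a factor to the left of the earlier factors. Collecting the results for all $c\in E$ gives
\[
\obs(t')=\sum_{i\in[r]^a}\obs(f(s_{i_1},\dots,s_{i_a}))\Bigl(\prod_{l\ne j}e(t_l)_{i_l}\Bigr)e(t_j)_{i_j},
\]
with the product in decreasing order of $l$.

Multiplying by $H^{-1}$ yields $e(t')=f^{(j)}(e(t_1),\dots,e(t_a))$. This holds for every $j$, so $\val(t')=e(t')$ by the induction hypothesis. Finally, $\lambda\,e(t)=F(t)$ because $(\hole,t)$ is not a defect.
\qed
\end{proof}

The learner is shown in Algorithm~\ref{alg:main}. It never evaluates a hypothesis, since the search on line~\ref{line:search} uses only value queries.

\begin{algorithm}[H]
\caption{Learning a series over a division ring}\label{alg:main}
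\begin{algorithmic}[1]
\State $S,E\gets$ empty lists
\Loop
  \State $\aut\gets$ the hypothesis of $(S,E)$
  \If{the equivalence query for $\aut$ is answered \textbf{yes}}
    \State \Return $\aut$
  \EndIf
  \State find a defect $(c,t')$ among the local pairs of the counterexample\label{line:search}
  \State append $t'$ to $S$ and $c$ to $E$
\EndLoop
\end{algorithmic}
\end{algorithm}

\subsection{Termination and Number of Queries}

\begin{theorem}[Termination of the general algorithm]\label{thm:general}
Let $\rank(F)=N<\infty$, and let $\ell$ bound the size of the counterexamples. Algorithm~\ref{alg:main} makes $N+1$ equivalence queries. It returns an automaton of the least possible dimension $N$ that computes $F$, and the final table has no defect. For $N\ge1$ it makes $O((|\Sigma|+\ell)N^{k+2})$ value queries, on trees of size $O(N\ell)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:local}, line~\ref{line:search} always finds a defect. By Lemma~\ref{lem:defect}, each round therefore produces a larger table, and no table has size above $N$. So the algorithm stops, with an automaton that computes $F$. By Lemma~\ref{lem:lower}, every such automaton has dimension at least $N$. The final table thus has size $N$ and no defect.

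A round needs $O(|\Sigma|N^{k+1})$ value queries for the hypothesis. It needs $O(N)$ more for each of the $O(\ell N^k)$ local pairs. The members of $S$ are subtrees of counterexamples. Each new context is $\hole$, or exceeds an earlier one in size by at most $k\ell$. All contexts, and hence all queried trees, have size $O(N\ell)$.
\qed
\end{proof}

Together with Lemma~\ref{lem:lower}, this shows that a series is computed by an automaton exactly when its rank is finite.

\begin{example}[Series over fields]
If $\D$ is commutative, the maps $f^{(j)}$ coincide and Definition~\ref{def:automaton} describes multiplicity tree automata. We recover their characterisation by Hankel rank~\cite{bl} and their learnability~\cite{ho,mw}.
\end{example}

\section{Issues with Partial Rules and Parameters}\label{sec:issues}

Before applying Theorem~\ref{thm:general}, we show that two restrictions in Definition~\ref{def:transducer} matter. The first is that the look-ahead alone determines the domain. If some rules could be missing, with the translation undefined whenever a missing rule is called, then copying would express intersections of automata. The second is that states take no arguments other than the input tree, unlike the states of macro tree transducers~\cite{ev}.

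A class of translations is \emph{polynomially predictable} if a polynomial-time learner can predict the translation of a fresh random input, with any prescribed inverse-polynomial error. The learner is given a bound on the size of the target and random examples from the same arbitrary distribution. It may make translation queries before seeing the fresh input.

Angluin and Kharitonov~\cite{ak} proved that finite unions of DFAs are not polynomially predictable with membership queries if any one of the following is intractable: deciding quadratic residuosity modulo a composite, inverting RSA, or factoring Blum integers.

\begin{theorem}\label{thm:hard}
Under any of these assumptions, neither of the following classes is polynomially predictable, even without look-ahead:
\begin{enumerate}
\item deterministic top-down transducers with missing rules;
\item total deterministic macro tree transducers with one parameter.
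\end{enumerate}
\end{theorem}
\begin{proof}
Take a union of DFAs and complement each of them. A word lies outside the union exactly when all the complemented DFAs accept it. By adding DFAs that accept everything, we may assume that their number $h$ is the given size bound. Let $q_1,\dots,q_h$ be their initial states and $\delta$ their joint transition function. Represent a word $w$ by the unary tree $\$w\#$.

For the first class, use the rules
\begin{gather*}
q_0(\$(x))\to \sg(q_1(x),\sg(q_2(x),\dots\sg(q_h(x),\sbb)\dots)),\\
q(\sigma(x))\to\delta(q,\sigma)(x),\qquad q(\#)\to\sbb\ \text{ for accepting }q,
\end{gather*}
and no others. The translation is one known tree on those inputs $\$w\#$ for which all the DFAs accept $w$. It is undefined on every other input.

For the second class, use
\begin{gather*}
q_0(\$(x))\to q_1(x,q_2(x,\dots q_h(x,\sbb)\dots)),\\
q(\sigma(x),y)\to\delta(q,\sigma)(x,y),\qquad q(\#,y)\to y\ \text{ for accepting }q,
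\end{gather*}
and let all remaining rules return $\sd$. The translation is $\sbb$ on the same inputs as before and $\sd$ elsewhere.

Both transducers have polynomial size, and a translation query can be answered with at most one membership query. A predictor for either class would therefore predict the union.
\qed
\end{proof}

\section{Learning Transducers with Look-Ahead}\label{sec:transducers}

We now run Algorithm~\ref{alg:main} on $F_M$ over the free skew field $\F$. Throughout, $M$ has $n$ states and $m$ look-ahead states, and $N=m(n+1)$. Note that $N\le2|M|$. We bound the rank first, and then show that the learner, its hypothesis and the teacher can all be implemented efficiently.

\begin{lemma}[Hankel rank of a transducer]\label{lem:rank}
There are vectors $x(t)\in R^N$, matrices $A_c\in R^{N\times N}$ and a row $y\in R^{1\times N}$ such that
\[
x(c[t])=A_c\,x(t)\qquad\text{and}\qquad F_M(t)=y\,x(t)
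\]
for all contexts $c$ and trees $t$. In particular, $\rank(F_M)\le N$.
\end{lemma}
\begin{proof}
The vector $x(t)$ has entries $\sigma_p(t)$ and $v_{p,q}(t)$, for $p\in P$ and $q\in Q$. If $t$ has a run $\rho$ to $p$, put $\sigma_p(t)=1$ and $v_{p,q}(t)=\pi(q(\rho))$. Otherwise put $\sigma_p(t)=v_{p,q}(t)=0$. By unambiguity, $F_M(t)$ is the sum of $v_{p,q_0}(t)$ over the final states $p$. This defines $y$.

Fix $c$, $p'\in P$ and $q'\in Q$. Let $P'$ be the set of states $p$ for which $c$ has a run from $p$ at the hole to $p'$ at the root. For $p\in P'$, evaluate $q'$ on this run and stop at the hole. The result is a tree $C_p$ over $\Delta$ with additional leaves labelled by states in $Q$. Let $\beta_p$ be the sum of its paths to leaves in $\Delta$. Let $\alpha_{p,q}$ be the sum of its paths to leaves labelled $q$, without the final label.

Substituting a tree $u_q$ for each leaf $q$ of $C_p$ gives a tree with path polynomial $\beta_p+\sum_q\alpha_{p,q}\pi(u_q)$. Since $c[t]$ has at most one run to $p'$, at most one $p\in P'$ has $\sigma_p(t)=1$. Therefore
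\[
\sigma_{p'}(c[t])=\sum_{p\in P'}\sigma_p(t),\qquad
v_{p',q'}(c[t])=\sum_{p\in P'}\Bigl(\beta_p\,\sigma_p(t)+\sum_{q\in Q}\alpha_{p,q}\,v_{p,q}(t)\Bigr).
\]
These equations define $A_c$. Finally, $F_M(c[t])=(yA_c)\,x(t)$ is a factorisation of the Hankel matrix with inner dimension $N$.
\qed
\end{proof}

To compute in $\F$, we use the linear representations of Cohn and Reutenauer~\cite{cr}. A \emph{pencil} is a matrix $L=L_0+\sum_{\gamma\in\Gamma}L_\gamma\gamma$ with rational matrices $L_0$ and $L_\gamma$. For a tuple $Z=(Z_\gamma)$ of rational $d\times d$ matrices, write $L(Z)=L_0\otimes I+\sum_\gamma L_\gamma\otimes Z_\gamma$.

\begin{theorem}[Ivanyos, Qiao and Subrahmanyam~\cite{iqs}]\label{thm:iqs}
The rank of a pencil $L$ over $\F$ can be computed in deterministic polynomial time. If $L$ is invertible, a tuple $Z$ with $L(Z)$ invertible can be found in deterministic polynomial time.
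\end{theorem}

The result in~\cite{iqs} is stated for square homogeneous pencils, and the version above follows in the usual way. Pad with zeros and multiply $L_0$ by a new variable, which does not change the rank. In the resulting witness, add a small integer multiple of $I$ to the matrix for the new variable, so that it becomes invertible while the evaluated pencil stays invertible. Then divide all the matrices by it.

\begin{definition}[Realisation]
A \emph{realisation} of a matrix $X$ over $\F$ is a triple $(U,L,V)$, with $U$ and $V$ rational matrices and $L$ an invertible pencil, such that $X=UL^{-1}V$. Its \emph{order} is the number of rows of $L$.
\end{definition}

\begin{lemma}\label{lem:arith}
Let a matrix $X$ be given by a formula built from rational matrices and path polynomials of DAGs, using sums, products, matrix inverses, and the forming of matrices from entries. A realisation of $X$ and the rank of $X$ can be computed in polynomial time.
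\end{lemma}
\begin{proof}
For a tree $u$, index a matrix $T$ by the distinct subtrees of $u$ and one extra index $*$. For each subtree $u'=g(u_1,\dots,u_a)$ and each $l\in[a]$, add $g_l$ to the entry $(u',u_l)$. For each leaf $g$, put $g$ in the entry $(g,*)$. Then $T$ is nilpotent, and $\pi(u)$ is the $(u,*)$ entry of $(I-T)^{-1}$.

Sums are realised by block diagonal pencils, and forming a matrix from its entries is a special case. For products we have
\[
U_1L_1^{-1}V_1\cdot U_2L_2^{-1}V_2=
\begin{pmatrix}U_1&0\end{pmatrix}
\begin{pmatrix}L_1&-V_1U_2\\0&L_2\end{pmatrix}^{-1}
\begin{pmatrix}0\\V_2\end{pmatrix}.
\]
If $(U,L,V)$ realises $X$ and has order $s$, then the pencil $\bigl(\begin{smallmatrix}L&V\\U&0\end{smallmatrix}\bigr)$ has rank $s+\rank(X)$. When $X$ is invertible, the lower right block of the inverse of this pencil is $-X^{-1}$.

In each construction the order is the sum of the orders of the arguments, plus at most the dimension of $X$. The total size is thus polynomial, and Theorem~\ref{thm:iqs} computes the rank.
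\qed
\end{proof}

We also need to go back from realisations to trees. A pencil need not be invertible at the origin, so we cannot simply expand it as a power series. We expand it around matrix points, as in~\cite{volcic}, and interpolate.

\begin{lemma}[Decoding]\label{lem:decode}
Given a realisation of $\xi=\pi(u)$, where $u$ is a tree or $\bot$, we can compute $u$ in time polynomial in $\|u\|$ and the size of the realisation.
\end{lemma}
\begin{proof}
Let $(U,L,V)$ be the realisation and $s$ its order. Use Theorem~\ref{thm:iqs} to find $d\times d$ matrices $Z$ with $L(Z)$ invertible. The polynomial $\det L(\tau Z)$ in $\tau$ is nonzero and has degree at most $sd$. So at least $sd$ of the integers $\tau\in[2sd]$ make $L(\tau Z)$ invertible. Call these values \emph{good}.

Let $\psi_\tau$ be the homomorphism from $R$ to the $d\times d$ matrices over the power series ring $\Q\langle\!\langle\Gamma\rangle\!\rangle$ given by $\gamma\mapsto\gamma I+\tau Z_\gamma$. We claim that for good $\tau$,
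\begin{equation}\label{eq:shift}
\psi_\tau(\xi)=\psi_\tau(U)\,\psi_\tau(L)^{-1}\,\psi_\tau(V).
\end{equation}
The matrix $\bigl(\begin{smallmatrix}L&V\\U&\xi\end{smallmatrix}\bigr)$ has entries in $R$ and rank $s$ over $\F$. By Theorem~\ref{thm:cohn}, there are matrices over $R$, with $X_1$ and $Y_1$ of size $s\times s$, such that
\[
L=X_1Y_1,\qquad V=X_1Y_2,\qquad U=X_2Y_1,\qquad \xi=X_2Y_2 .
\]
The constant term of $\psi_\tau(L)$ is the invertible matrix $L(\tau Z)$. Hence $\psi_\tau(X_1)$ and $\psi_\tau(Y_1)$ have invertible constant terms, so they are invertible. Substituting the four factorisations proves~\eqref{eq:shift}.

Let $\xi_\tau\in R$ be the top left entry of $\psi_\tau(\xi)$. Expand the inverse in~\eqref{eq:shift} as a geometric series. For good $\tau$, this shows that the coefficients of $\xi_\tau$ are computed by a $\Q$-weighted word automaton with $sd$ states and transition matrices $-L(\tau Z)^{-1}(L_\gamma\otimes I)$.

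A nonzero polynomial computed by such an automaton has degree below $sd$. Indeed, its left quotients by the prefixes of a longest monomial have distinct degrees, and so are linearly independent. Since $\xi$ and $\xi_\tau$ have the same part of highest degree, $\deg\xi<sd$.

As a function of $\tau$, the element $\xi_\tau$ is a polynomial of degree at most $\deg\xi$, and $\xi_0=\xi$. Lagrange interpolation at $sd$ good values therefore gives a weighted word automaton for $\xi$. Minimise it, which takes polynomial time~\cite{br}. If it is zero, return $\bot$.

In the minimal automaton, the row vectors reached by two words are equal exactly when the corresponding left quotients of $\xi$ are equal. The quotient by the path to a node of $u$ is the path polynomial of the subtree at that node. The label of the node is the unique symbol $g$ for which the further quotient by $g_1$, or by $g$ itself if it is nullary, is nonzero. A search from the initial vector that merges equal vectors thus builds the DAG of $u$ with $\|u\|$ nodes. All the words involved are shorter than $sd$, so the vectors have polynomial bit size.
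\qed
\end{proof}

From now on, a hypothesis is stored as its table together with the translations of its defining examples.

\begin{proposition}[Evaluation]\label{prop:eval}
Given the hypothesis of a table for $F_M$ and a tree $t$ none of whose local pairs is a defect, we can compute $M(t)$ without queries, in time polynomial in $|M|$, $\|t\|$ and the size of the hypothesis.
\end{proposition}
\begin{proof}
We compute, bottom-up for every subtree $t'$ of $t$, the DAGs of $M(c[t'])$ for all $c\in E$. Their path polynomials form $\obs(t')$. For $t'=f(t_1,\dots,t_a)$ with $a\ge1$, Lemma~\ref{lem:local} gives
\[
\obs(t')=H\,f^{(1)}\bigl(H^{-1}\obs(t_1),\dots,H^{-1}\obs(t_a)\bigr).
\]
For $a=0$ the vector $\obs(t')$ is stored in the hypothesis.

Each entry on the right is a formula of polynomial size in the stored translations and the DAGs of the children. We realise it by Lemma~\ref{lem:arith} and decode it by Lemma~\ref{lem:decode}. By~\eqref{eq:size}, the decoded DAG has size at most $|M|(\|c\|+\|t\|)$, so sizes do not accumulate from one node to the next. At the root we decode $\lambda H^{-1}\obs(t)=F_M(t)$.
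\qed
\end{proof}

We next check that equivalence queries are reasonable for our hypotheses. By Lemmas~\ref{lem:lower}, \ref{lem:defect} and~\ref{lem:local}, the hypothesis of a table computes $F_M$ exactly when the table has no defect.

\begin{proposition}[Equivalence]\label{prop:teacher}
Given $M$ and a table for $F_M$, we can find a defect, or report that there is none, in polynomial time.
\end{proposition}
\begin{proof}
We use the following spanning procedure. Suppose that $w\colon T_\Sigma\to\F^K$ satisfies $w(c[t])=B_c\,w(t)$ for some matrices $B_c$. Start with $\mathcal B=\emptyset$. Add a tree $f(b_1,\dots,b_a)$ with all $b_l\in\mathcal B$ whenever its vector lies outside the right span of $w(\mathcal B)$. At most $K$ trees are added, each of size at most $K$. At the end $w(\mathcal B)$ spans every $w(t)$. This follows by induction on $t$, replacing the children of the root one at a time.

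Let $\mathcal B$ be the result for the map $x$ of Lemma~\ref{lem:rank}, and let $W$ be the right span of $x(\mathcal B)$. For a tree $t$, put
\[
z_t=x(t)-\sum_ix(s_i)\,e(t)_i .
\]
Then $(c,t)$ is a defect exactly when $yA_cz_t\ne0$. The vector $z_t$ is the image of $x(t)$ under a right-linear projection of $W$ onto
\[
W_0=\{z\in W\mid yA_cz=0\text{ for all }c\in E\}.
\]
Hence all $z_t$ lie in $W_0$, and the $z_b$ with $b\in\mathcal B$ span $W_0$.

Let $w(u)$ be the concatenation of $x(u)$ and the vectors $x(u)\,e(b)_i$, for all $b\in\mathcal B$ and all $i$. Apply the spanning procedure to $w$ and call the result $\mathcal B'$. Now test the pairs $(\hole,b)$ and $(c[\varepsilon],b)$, where $b\in\mathcal B$, $c\in E$, and $\varepsilon$ is an elementary context in which all siblings of the hole belong to $\mathcal B'$. By Lemma~\ref{lem:arith}, all of this takes polynomial time.

Suppose that no tested pair is a defect. Consider
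\[
yA_{c[\varepsilon]}z_b=F_M(c[\varepsilon[b]])-\sum_iF_M(c[\varepsilon[s_i]])\,e(b)_i
\]
as a function of one sibling $u$ in $\varepsilon$. By Lemma~\ref{lem:rank}, applied to contexts with their hole at $u$, it is a fixed row times $w(u)$. If it vanishes for $u\in\mathcal B'$, it therefore vanishes for all $u$. Treating the siblings one at a time shows that it vanishes for every elementary $\varepsilon$.

Thus $A_\varepsilon W_0\subseteq W_0$ for all elementary $\varepsilon$. Every context is a composition of elementary ones, so $A_cW_0\subseteq W_0$ for all $c$. The tests of the pairs $(\hole,b)$ give $yW_0=0$. Hence there is no defect.
\qed
\end{proof}

When a defect is found, Lemma~\ref{lem:lower} shows that one of the $(r+1)^2$ trees in the extended table is a counterexample. A wrong hypothesis therefore always has a counterexample of polynomial size.

We can now assemble the main result.

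\begin{theorem}[Learning transducers]\label{thm:main}
There is a deterministic algorithm that learns the translation of any transducer $M$ with $n$ states and $m$ look-ahead states. If the counterexamples have size at most $\ell$, it makes at most $m(n+1)+1$ equivalence queries and $O((|\Sigma|+\ell)(mn)^{k+2})$ translation queries. It runs in time polynomial in $|M|$, $|\Sigma|$, $|\Delta|$ and $\ell$.

From the returned hypothesis and any tree $t$, the output $M(t)$ can be computed in polynomial time.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:main} on $F_M$, answering value queries with translation queries. Lemma~\ref{lem:rank} and Theorem~\ref{thm:general} give termination and the bounds on queries. The queried trees have size $O(N\ell)$, so the answers have polynomial size by~\eqref{eq:size}.

The only computation in $\F$ is the test for a defect. By Lemma~\ref{lem:defect}, this asks whether a matrix of path polynomials is invertible, which Lemma~\ref{lem:arith} decides in polynomial time. The final table has no defect, so Proposition~\ref{prop:eval} applies to every input.
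\qed
\end{proof}

\begin{remark}
The learner can afterwards find a smallest transducer for the target without further queries. It enumerates transducers $M'$ by size. It accepts the first one that agrees with the defining examples and for which the table has no defect (Proposition~\ref{prop:teacher}). The hypothesis then computes both $F_M$ and $F_{M'}$, and $M$ itself passes the test.
\end{remark}

Equivalence queries can be replaced by random examples, as in~\cite{angluin}. This gives the positive counterpart of Theorem~\ref{thm:hard}.

\begin{corollary}[Prediction]\label{cor:pac}
The translations of transducers are polynomially predictable. More precisely, they are PAC learnable with translation queries in polynomial time.
\end{corollary}
\begin{proof}
Let $\epsilon$ be the permitted error and $\delta$ the permitted probability of failure. Call a tree \emph{bad} if one of its local pairs is a defect. In round $j\ge1$, draw $\lceil\epsilon^{-1}\ln(2^j/\delta)\rceil$ examples. If one of them is bad, extend the table, and otherwise stop. There are at most $N+1$ rounds.

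The probability of stopping in round $j$ while bad trees have probability above $\epsilon$ is at most $\delta/2^j$. These bounds sum to at most $\delta$. To predict, run the procedure of Proposition~\ref{prop:eval} for the polynomial number of steps allowed by the size bound on $M$. The answer is correct on every tree that is not bad.
\qed
\end{proof}

Finally we turn to Gold's model~\cite{gold}, in which the earlier results~\cite{lmn,bln16,bln12} were obtained. A \emph{sample} is a finite set of pairs $(t,M(t))$, possibly with $M(t)=\bot$. Here the inputs are written out as trees.

\begin{corollary}[Identification from examples]\label{cor:gold}
There is a polynomial-time algorithm that maps each sample to a hypothesis consistent with it, with the following property. Every transducer $M$ has a sample of $O(|\Sigma|(mn)^{k+1})$ examples such that, on any sample of $M$ containing it, the algorithm returns a hypothesis that computes $F_M$.
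\end{corollary}
\begin{proof}
Order the pairs $(c,t)$ by the number of nodes of $c[t]$, breaking ties lexicographically. The algorithm starts with the empty table. It repeatedly appends the least pair for which the extended matrix has all its entries in the sample and is invertible. Only decompositions of sample inputs can qualify, so this takes polynomial time by Lemma~\ref{lem:arith}.

The algorithm returns the sample itself as a look-up table. If the sample contains all the defining examples, it adds the hypothesis of the final table, to be used on inputs outside the sample.

Given $M$, build a table by always appending the least defect of $F_M$, until none is left. Take the defining examples of this table as the required sample. On any larger sample of $M$, the algorithm makes the same choices. At each step the least defect has all its entries available, and no smaller pair gives an invertible matrix. The algorithm thus ends with a table that has no defect, and Lemma~\ref{lem:local} applies.
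\qed
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that deterministic top-down translations with regular look-ahead are learnable in polynomial time, and that missing rules or an accumulating parameter make the problem cryptographically hard. The result covers deterministic bottom-up transducers, which are the transducers of Definition~\ref{def:transducer} with one state and deterministic look-ahead. It also covers rational word functions, measured by their smallest unambiguous transducer.

The closest earlier results are those of~\cite{lmn,bln16,bln12}. They return transducers in a normal form, which we do not. On the other hand, they either exclude look-ahead or are limited to words, and their bounds refer to the normal form. Boja\'nczyk~\cite{bojanczyk} obtains canonical forms and a learning algorithm for word transducers when the origin of each output letter is revealed. Our teacher gives no such information.

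Algorithm~\ref{alg:main} follows the pattern of the learners for multiplicity automata. Growing an invertible part of the Hankel matrix is due to Beimel et al.~\cite{beimel}. The tree case is due to Habrard and Oncina~\cite{ho}, and the use of DAGs to Maru\v{s}i\'c and Worrell~\cite{mw}. Describing a tree by its paths is classical~\cite{courcelle}. Division rings have been used before to minimise word automata~\cite{fl} and to decide equivalence of multitape automata~\cite{hk}. Noncommutative rank over $\Q$ was first shown to be in polynomial time by Garg et al.~\cite{ggow}; our decoding step needs the witnesses provided by~\cite{iqs}.

We do not know whether a polynomial-time learner can use transducers themselves as hypotheses. Our learner never separates the look-ahead from the top-down states, and recovering such a separation of small size appears to be a different problem.

It would also be interesting to identify all tree translations of finite rank. They form a strictly larger class than the one considered here. For example, the map that sends a tree with $j$ nodes to $\sh^j(\sbb)$ has rank one. It is not computed by any of our transducers, because its output height can be exponential in its input height.

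Finally, the degree of our polynomial time bound is high, owing to the general algorithm for noncommutative rank. The matrices that arise from path polynomials are very special, and a direct method for them might make the learner practical.

\end{document}
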